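\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\bx}{\mathbf x}
\newcommand{\1}{\mathbf 1}
\newcommand{\cac}{\mathcal C}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\der}{\delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Fractional delay equations with general memory]{Delay equations with general memory driven by fractional Brownian motion}
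\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness for delay equations driven by a fractional Brownian motion with Hurst parameter $\frac14<H\le\frac12$, when the diffusion coefficient is an arbitrary smooth functional of the past segment of the solution. The solution is the limit of Wong--Zakai approximations with an explicit counterterm. Neither the counterterm nor the condition $H>\frac14$ can be removed, and for $H<\frac13$ the exceptional null set has to depend on the coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Rough paths theory \cite{Ly,Gu} gives a meaning to differential equations driven by a $d$-dimensional fractional Brownian motion (fBm) $B$ with Hurst parameter $H>\frac14$, see \cite{CQ}. For equations with memory, general coefficients can be treated by It\^o calculus when $H=\frac12$ \cite{Mo} and by Young integration when $H>\frac12$ \cite{BH,LeT}. Below $\frac12$, Neuenkirch, Nourdin and Tindel \cite{NNT} solved the equation with finitely many point delays,
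\begin{equation}\label{point}
dX_t=\vp(X_t,X_{t-r_1},\ldots,X_{t-r_k})\,dB_t,
\end{equation}
for $H>\frac13$, $\vp\in C_b^3$ and a $C^1$ initial condition. Tindel and Torrecilla \cite{TT} then reached $H>\frac14$ for the same equation.

In this article we remove the restriction to point delays. Fix $r>0$, let $E=C([-r,0];\R)$ with the supremum norm, and denote by $\hat y_t(\theta)=y_{t+\theta}$, $\theta\in[-r,0]$, the segment of a path $y$. We study
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
dX_t=b(t,X)\,dt+\sum_{j=1}^d\si_j(\hat X_t)\,dB^j_t, & t\in[0,1],\\[2pt]
X_t=\xi_t, & t\in[-r,0].
\end{array}\right.
\end{equation}
Other time horizons follow by scaling. The only assumption on $\si:E^n\to\R^{n,d}$ is that it belongs to $C_b^\nu$. If $\nu=m+\eta$ with $m$ an integer and $0<\eta\le1$, this means that $\si$ and its first $m$ Fr\'echet derivatives are bounded and that $D^m\si$ is $\eta$-H\"older. By a \emph{drift} we mean a Borel map $b:[0,1]\times C([-r,1];\R^n)\to\R^n$ such that, for a constant $\|b\|$,
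$$
|b(t,y)|\le\|b\|,\qquad |b(t,y)-b(t,\tilde y)|\le\|b\|\sup_{u\le t}|y_u-\tilde y_u|.
$$

Solutions are defined by compensated Riemann sums in Definition \ref{def:sol}. They can also be described as follows. Let $\varrho$ be a smooth probability density supported in $[0,1]$, and set, for $0<\ep\le1$,
$$
B^\ep_t=\int\varrho(a)B_{t-\ep a}\,da,\qquad V_\ep(t)=\E|B^{\ep,1}_t-B^{\ep,1}_0|^2,\qquad g_\ep=\tfrac12V_\ep'.
$$
The function $g_\ep$ is odd and converges pointwise to $g_0(t)=H\,{\rm sgn}(t)|t|^{2H-1}$, with $g_0(0)=0$. By the Riesz theorem, $D\si_j(f)$ is a matrix-valued measure on $[-r,0]$, so we can define the drift
$$
c^\si_\ep(t,y)=\sum_{j=1}^d\int_{[-(t\wedge r),0]}g_\ep(|\theta|)\,D\si_j(\hat y_t)(d\theta)\,\si_j(\hat y_{t+\theta}).
$$
Let $X^\ep$ be the solution, given by Picard iteration, of
\begin{equation}\label{wz}
\dot X^\ep_t=b(t,X^\ep)+c^\si_\ep(t,X^\ep)+\sum_{j=1}^d\si_j(\hat X^\ep_t)\dot B^{\ep,j}_t,\qquad \hat X^\ep_0=\xi.
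\end{equation}
With $\D=\{1,\frac12,\frac14,\ldots\}$, our main result reads:

\begin{theorem}\label{main}
Let $\frac14<H\le\frac12$, $\nu>1/H$ and $\si\in C_b^\nu(E^n;\R^{n,d})$.
\begin{enumerate}
\item Almost surely, for every drift $b$ and every $\xi$ which is H\"older continuous of some order greater than $1-H$, equation \eqref{eq} has a unique solution $X$, and $X^\ep\to X$ uniformly as $\ep\to0$ in $\D$. If $H>\frac13$, the null set does not depend on $\si$.
\item For fixed $b$ and $\xi$, we have $X^\ep\to X$ in $L^p(\Omega;C^\ga)$ as $\ep\to0$, for all $p<\infty$ and $\ga<H$. The limit does not depend on $\varrho$.
\item If $\si^{(q)}$ is a bounded sequence in $C_b^\nu$ converging pointwise to $\si$, the corresponding solutions converge to $X$ in the same sense.
\end{enumerate}
\end{theorem}

The counterterm is not needed when the memory puts little mass on very short delays. We call the limit of the solutions of \eqref{wz} without $c_\ep^\si$, when it exists, the \emph{Stratonovich solution}.

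\begin{corollary}\label{cor}
Let the assumptions of Theorem \ref{main} hold.
\begin{enumerate}
\item Suppose that $f\mapsto g_0(|\theta|)D\si(f)(d\theta)$ is bounded and Lipschitz in total variation. Then the Stratonovich solution exists, and it is the unique solution of \eqref{eq} with drift $b-c_0^\si$.
\item For every $\si$, the solution of \eqref{eq} is a limit of solutions of equations of the same form whose diffusion coefficients involve only finitely many point delays.
\item Let $\vp\in C_b^\nu(\R^{2n};\R^{n,d})$. As $a\downarrow0$, the Stratonovich solution of
$$
dX_t=\vp(X_t,X_{t-a})\,dB_t+Ha^{2H-1}\1_{t\ge a}\sum_j\partial_2\vp_j(X_t,X_{t-a})\vp_j(X_{t-a},X_{t-2a})\,dt
$$
converges to that of $dX_t=\vp(X_t,X_t)\,dB_t$.
\end{enumerate}
\end{corollary}

Part (1) applies to $\si(f)=\vp(\int f\,d\mu_0,\ldots,\int f\,d\mu_k)$, for $\vp\in C_b^\nu$ and finite measures with $\int_{[-r,0)}|\theta|^{2H-1}|\mu_i|(d\theta)<\infty$. Dirac masses give equation \eqref{point}. Our second theorem shows that Theorem \ref{main} is sharp in four respects.

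\begin{theorem}\label{sharp}
In the following statements $b=0$ and $\si\in C_b^\infty$.
\begin{enumerate}
\item For $\frac14<H<\frac12$, there is a $\si$ for which the solutions of \eqref{wz} without counterterm diverge in probability.
\item For $H\le\frac14$ and $n=d=1$, there is a $\si$ with one point delay for which the laws of $X^\ep$ are not tight, whatever deterministic functions are used in place of $g_\ep$.
\item For $H<\frac13$ and $n=d=3$, almost surely there is a $\si$ for which $(X^\ep)_{\ep\in\D}$ is unbounded.
\item For $H\le\frac12$ and $0<\al'<1-H$, there is a $\si$ such that, almost surely, $(X^\ep)_{\ep\in\D}$ is unbounded for some $\al'$-H\"older $\xi$.
\end{enumerate}
\end{theorem}

We do not decide whether (3) holds at $H=\frac13$. The condition $\nu>1/H$ is the usual one of rough paths theory, and we do not claim that it is necessary.

\medskip

Path-dependent rough equations have been studied by Ananova \cite{An}, Gao and Li \cite{GL}, and Kwossek, Neuenkirch and Pr\"omel \cite{KNP}. These works concern the regime corresponding to $H>\frac13$. They require the integrand to be controlled by a finite-dimensional rough path, which in \cite{KNP} may include finitely many delayed copies of the noise. The increments of $\si(\hat X)$, in contrast, involve a continuum of shifts of $B$. To our knowledge, Theorem \ref{main} is new for every $H\in(\frac14,\frac12)$. The vanishing delay limit is treated in \cite{BBR} under the assumption that the delayed areas converge, which fails for fBm with $H<\frac12$. The singularity of the area at zero lag appears in \cite{Ho} for Brownian motion and in the trace computation of \cite{NNT}. A related divergence is renormalised in \cite{BCF}. For the obstruction at $H=\frac14$ in dimension $d\ge2$ without delay, see \cite{CQ,CF}.

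The proof has two ingredients. The first is that the delayed L\'evy area of \cite{NNT} becomes continuous in the delay $\theta$, up to $\theta=0$, once $g_0(|\theta|)(t-s)$ is added to its diagonal. Together with a formulation in the manner of Davie \cite{Da}, this settles the case $H>\frac13$.

For $H\le\frac13$, one would like to add third order iterated integrals, as in \cite{TT}. But $D^2\si(f)$ is only a bounded bilinear map, and the proof of Theorem \ref{sharp}(3) shows that for $H<\frac13$ these integrals diverge in the norm needed to pair them with all such maps. We therefore keep second order Riemann sums, and prove that their cubic errors cancel \emph{uniformly over all candidate solutions in a H\"older ball}. This is the second ingredient. A sum of $N$ cubic terms at mesh $1/N$ has the trivial bound $N^{1-3H}$. Decoupling and chaining gain a factor of almost $N^{-H}$ when $\si\in C_b^4$, which suffices exactly when $H>\frac14$. In finite dimension, cancellations in weighted sums of this kind are used in \cite{LiT,LST}.

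The article is organised as follows. Section \ref{s2} contains three lemmas on increments. In Section \ref{s3} we define solutions and expand their remainders. Section \ref{s4} proves uniqueness and stability under a deterministic cancellation hypothesis. In Section \ref{s5} we verify this hypothesis for fBm and prove Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{sharp} is proved in Section \ref{s6}.

\section{Increments and dyadic sums}\label{s2}

\subsection{Increments}
As in \cite{Gu}, we write $\der f_{st}=f_t-f_s$ and $\der R_{sut}=R_{st}-R_{su}-R_{ut}$ for $s\le u\le t$. We set $\|R\|_\mu=\sup|R_{st}|/(t-s)^\mu$ and $\|f\|_\mu=\|\der f\|_\mu$, and $\cac_2^\mu$ is the space of those $R$ with $\|R\|_\mu<\infty$. When a scale $h\in\D$ is given, we put
$$
\tau=\frac{t-s}h,\qquad \|R\|_{\mu,h}=\sup_{0<t-s\le h}\frac{|R_{st}|}{\tau^\mu}.
$$
A dyadic interval is an interval $[q\ell,(q+1)\ell]\subset[0,1]$ with $\ell\in\D$ and $q$ an integer. If $I$ is dyadic and $N$ is a power of $2$, then $\pi_N(I)$ is the partition of $I$ into $N$ intervals of length $\ell=|I|/N$. In a sum over intervals $J$, the letters $s,u,t$ stand for the left end, the midpoint and the right end of $J$, and we write $R_J=R_{st}$ and $Q_J=Q_{sut}$. Constants denoted by $c$ may change from line to line. They depend only on the exponents, on $n,d,r,\varrho$, and on a bound for the norm of $\si$.

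\subsection{Dyadic sums}
The following variant of the sewing lemma only asks for bounds on sums of $\der R$.

\begin{lemma}\label{sew}
Let $\al,\iota>0$, $h\in\D$, let $t_1\le1$ be a multiple of $h$, and let $R\in\cac_2^\al([0,t_1])$. Assume that $|\der R_{sut}|\le A\tau^\al$ for $t-s\le h$, and that for all dyadic $I\subset[0,t_1]$ with $|I|\le h$,
$$
\Big|\sum_{J\in\pi_N(I)}\der R_J\Big|\le A(|I|/h)^\al N^{-\iota},\qquad \lim_{N\to\infty}\sum_{J\in\pi_N(I)}R_J=0.
$$
Then $|\sum_{J\in\pi_N(I)}R_J|\le cA(|I|/h)^\al N^{-\iota}$ for these $I$, and $\|R\|_{\al,h}\le cA$.
\end{lemma}

\begin{proof}
The first bound follows by summing the identity $\sum_{\pi_N}R_J-\sum_{\pi_{2N}}R_J=\sum_{\pi_N}\der R_J$. With $N=1$, it bounds $R$ on dyadic intervals. For $0<t-s\le h$, choose $\ell\in\D$ with $2\ell\le t-s<4\ell$. Let $s_q$ and $s'_q$ be the smallest and the largest multiple of $2^{-q}\ell$ in $[s,t]$. Then $[s_{q+1},s_q]$ is dyadic or a point, and
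$$
|R_{ss_q}-R_{ss_{q+1}}|\le|R_{s_{q+1}s_q}|+|\der R_{ss_{q+1}s_q}|\le cA2^{-q\al}\tau^\al.
$$
Hence $|R_{ss_0}|\le cA\tau^\al$, and likewise for $R_{s_0't}$. Since $[s_0,s_0']$ consists of at most three dyadic intervals, four more applications of the bound on $\der R$ finish the proof.
\end{proof}

The next lemma is a discrete Young estimate.

\begin{lemma}\label{young}
Let $0<\ka<\frac13$, $h\in\D$, and let $(U_J)_{J\in\pi_N(I)}$ be vectors in a Banach space, with $\|\sum_{J\subset I'}U_J\|\le Aq^{2/3}$ for each dyadic $I'\subset I$ of length $q\ell\ge\ell$. Let $L_s$ be linear maps with
\begin{equation}\label{weights}
\|L_s\|\le c,\qquad\|L_t-L_s\|\le c(|t-s|/h)^\ka.
\end{equation}
Then $|\sum_JL_s[U_J]|\le cAN(Nh)^{-\ka}$.
\end{lemma}

\begin{proof}
For $q=1,2,4,\ldots,N$, let $\Sigma_q$ be the sum in which $L$ is frozen at the left end of each dyadic interval of length $q\ell$. We have to bound $\Sigma_1$. Now $|\Sigma_N|\le cAN^{2/3}$ and $|\Sigma_q-\Sigma_{2q}|\le c(N/q)(q\ell/h)^\ka Aq^{2/3}$. Sum over $q$, and use $\ka<\frac13$ and $\ell\le1/N$.
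\end{proof}

\subsection{H\"older balls}
Solutions will lie in one of the convex sets
$$
\ck_h=\{y\in C([-r,1];\R^n):\ |y_0|\le1/h,\ \|\der y\|_{\ga,h}\le1\},\qquad h\in\D,
$$
where $0<\ga<1$. We also set $\cp_h=\{(y,v)\in\ck_h^2:\|v\|_\infty\le1\}$. We recall the classical entropy bound.

\begin{lemma}\label{entropy}
For $0<e\le1$, the set $\ck_h$ is covered by $\exp(ch^{-1}e^{-1/\ga})$ balls of radius $e$ for the supremum norm.
\end{lemma}

\begin{proof}
Round $y$ to $e\mathbb Z^n$ at the multiples of $he^{1/\ga}$. There are at most $(c/(he))^n$ possible values at $0$, and at most $c$ at each further point once the value at its neighbour is known. The rounded values determine $y$ up to $ce$. Now rescale $e$.
\end{proof}

\section{The functional delay equation}\label{s3}

In this section and the next, the noise is a deterministic path $x$. We fix $\ga\in(\frac14,\frac12)\setminus\{\frac13\}$ and exponents
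\begin{equation}\label{exp}
m=\lfloor1/\ga\rfloor\in\{2,3\},\quad\nu=m+\eta>1/\ga,\quad0<\eta\le1,\quad\al=(\nu-1)\ga,\quad\ka=\eta\ga.
\end{equation}
Note that $(m-1)\ga<\al\le m\ga<1$. We assume $\si\in C_b^\nu$, and repeated indices $i,j,k$ are summed from $1$ to $d$.

\begin{hypothesis}\label{h1}
The path $x:(-\infty,1]\to\R^d$ vanishes on $(-\infty,0]$, and there are $\bx^{ij}_{st}\in E$, $0\le s\le t\le1$, such that
\begin{equation}\label{chen}
\der\bx^{ij}_{sut}=\der\hat x^i_{su}\,\der x^j_{ut}.
\end{equation}
A constant $K\ge1$ bounds $\|x\|_\ga$, $\|\bx\|_{2\ga}$, $\|b\|$, $|\xi_0|$ and $\|\xi\|_\al$.
\end{hypothesis}

\subsection{Notion of solution}
For $y\in C([-r,1];\R^n)$, $t\in[0,1]$ and $f\in E$, set
$$
z^j_t=\si_j(\hat y_t),\qquad\zeta^{ij}_t[f]=D\si_j(\hat y_t)[\hat z^i_tf].
$$
Here and below, \emph{a negative time argument of $z$, $\zeta$, $\bx$ or $R$ is replaced by $0$.} Heuristically, if $y$ solves the equation, then $\der\hat y_{st}$ is close to $\hat z^i_s\der\hat x^i_{st}$, so that $\der z^j_{st}$ is close to $\zeta^{ij}_s[\der\hat x^i_{st}]$. This suggests that
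\begin{equation}\label{R}
R_{st}=\der y_{st}-\int_s^tb(v,y)\,dv-z^j_s\,\der x^j_{st}-\zeta^{ij}_s[\bx^{ij}_{st}]
\end{equation}
should be negligible.

\begin{definition}\label{def:sol}
A continuous path $y$ with $\hat y_0=\xi$ is a solution of the equation driven by $(x,\bx)$ if $R\in\cac_2^\al$ and $\sum_{J\in\pi_N(I)}R_J\to0$ as $N\to\infty$, for every dyadic interval $I$. A solution of \eqref{eq} is a path having these properties for some $\al>1-H$, the driver being the lift $(x^0,\bx^0)$ of $B$ given by Proposition \ref{area}.
\end{definition}

\subsection{Expansion of the remainder}
By \eqref{chen},
\begin{equation}\label{dR}
\der R_{sut}=P^j_{su}\,\der x^j_{ut}+\der\zeta^{ij}_{su}[\bx^{ij}_{ut}],\qquad\text{where}\quad P^j_{su}=\der z^j_{su}-\zeta^{ij}_s[\der\hat x^i_{su}].
\end{equation}
If $m=3$, we have to isolate the cubic part of this expression. Let $E\hat\otimes E$ be the projective tensor product, whose dual is the space of bounded bilinear forms on $E$. Define $F^{kij}_{sut}\in E\hat\otimes E$ and $G^{kij}_{sut}\in C([-r,0]^2)$ by
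\begin{align*}
F^{kij}_{sut}&=\der\hat x^k_{su}\otimes\big(\tfrac12\der\hat x^i_{su}\,\der x^j_{ut}+\bx^{ij}_{ut}\big),\\
G^{kij}_{sut}(\theta,\theta')&=\bx^{ki}_{s+\theta,u+\theta}(\theta')\,\der x^j_{ut}+\der x^k_{s+\theta+\theta',u+\theta+\theta'}\,\bx^{ij}_{ut}(\theta).
\end{align*}
On these two spaces, define the linear maps
\begin{align*}
\Phi^{kij}_s(y)[f\otimes f']&=D^2\si_j(\hat y_s)[\hat z^k_sf,\hat z^i_sf'],\\
\Psi^{kij}_s(y)[G]&=D\si_j(\hat y_s)\big[\theta\mapsto\zeta^{ki}_{s+\theta}[G(\theta,\cdot)]\big].
\end{align*}
The cubic part is
$$
Q_{sut}(y)=\Phi^{kij}_s(y)[F^{kij}_{sut}]+\Psi^{kij}_s(y)[G^{kij}_{sut}].
$$
For $m=2$ we set $Q=0$. It is important that $\Phi$ and $\Psi$ are defined for every continuous $y$ and do not involve the noise.

\begin{lemma}\label{coef}
Let $m=3$ and $(y,v)\in\cp_h$, and let $L_s$ be one of $\Phi_s(y)$, $\Psi_s(y)$, $D\Phi_s(y)[v]$, $D\Psi_s(y)[v]$. Then $L$ satisfies \eqref{weights}. Moreover, $(y,v)\mapsto L$ is $\eta$-H\"older on $\cp_h$ for the supremum norms, with constant $c$.
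\end{lemma}

\begin{proof}
Both $\Phi_s(y)$ and $\Psi_s(y)$ are obtained by applying a fixed bounded multilinear map to the values of $\si$, $D\si$ and $D^2\si$ on the segments $\hat y_{(s+\theta)^+}$, $\theta\in[-2r,0]$. These three functions are in $C_b^{1+\eta}$. By the product rule and $\|v\|_\infty\le1$, the map $L_s$ is thus a fixed bounded $\eta$-H\"older function of these segments and of the corresponding segments of $v$. Replacing $s$ by $t\in[s,s+h]$ moves each segment by at most $\tau^\ga$. For $t-s>h$, boundedness suffices.
\end{proof}

The following notation treats bounds and Lipschitz estimates together. Given two paths $y,\tilde y$, a scale $h$ and a time $t_1\in(0,1]$, let
$$
\fd=\|y-\tilde y\|_\infty+\|R-\tilde R\|_{\al,h},
$$
both norms being taken over times at most $t_1$. For a quantity $f$ depending on the path, we write $f=\co(\tau^a)$ if, for $t\le t_1$ and $t-s\le h$,
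$$
|f(y)|+|f(\tilde y)|\le c\tau^a\qquad\text{and}\qquad|f(y)-f(\tilde y)|\le c\,\fd\,\tau^a.
$$
Exponents add under bounded multilinear maps.

\begin{proposition}\label{expand}
There is a constant $\la_0\in(0,1)$, with the same dependence as $c$, such that the following holds. Assume Hypothesis \ref{h1} and $\la:=Kh^\ga\le\la_0$. Let $y,\tilde y$ be continuous paths starting from $\xi$, with $\|R\|_{\al,h}\le\frac12$ and $\|\tilde R\|_{\al,h}\le\frac12$. Then $y,\tilde y\in\ck_h$, and
$$
\der y_{st}=\co(\tau^\ga),\qquad Q_{sut}=\la\,\co(\tau^{3\ga}),\qquad\der R_{sut}-Q_{sut}=\la\,\co(\tau^{\nu\ga}).
$$
\end{proposition}

\begin{proof}
{\it (i)} We have $|\der x_{st}|\le\la\tau^\ga$ and $\|\bx_{st}\|\le\la\tau^{2\ga}$. The quantities $z$, $\zeta$ and $D^q\si(\hat y_s)$, $q<m$, are $\co(1)$. For $-r\le s\le t$,
\begin{equation}\label{dy}
\der y_{st}=z^i_s\der x^i_{st}+\zeta^{ki}_s[\bx^{ki}_{st}]+\Big(R_{st}+\int_{s^+}^{t^+}b(v,y)\,dv+\der\xi_{s\wedge0,t\wedge0}\Big),
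\end{equation}
and the bracket is $\co(\tau^\al)$. Hence $\der y=\co(\tau^\ga)$. Moreover $|\der y_{st}|\le(\frac12+c\la)\tau^\ga$ and $|y_0|\le K\le1/h$, so $y\in\ck_h$ if $\la_0$ is small.

{\it (ii)} Let $\phi\in C_b^{q+1+\eta}$, and let $\rho(f,\Delta)$ be the difference between $\phi(f+\Delta)$ and its Taylor polynomial of degree $q$ at $f$. Taylor's formula for $\phi$ and $D\phi$ gives
$$
|\rho|\le c\|\Delta\|^{q+1},\qquad\|\partial_f\rho\|\le c\|\Delta\|^{q+\eta},\qquad\|\partial_\Delta\rho\|\le c\|\Delta\|^q.
$$
Thus $\rho(\hat y_s,\der\hat y_{su})=\co(\tau^{(q+\eta)\ga})$. We use this for $\phi=\si_j$ with $q=m-1$, where the exponent is $\al$, and for $\phi=D\si_j$ with $q=m-2$, where it is $\al-\ga$. We also note that
\begin{equation}\label{dz}
\der\zeta^{ij}_{su}[f]=\big(D\si_j(\hat y_u)-D\si_j(\hat y_s)\big)[\hat z^i_uf]+D\si_j(\hat y_s)[\der\hat z^i_{su}f].
\end{equation}
Set $w=\hat z^k_s\der\hat x^k_{su}$ and $A(\theta)=\zeta^{ki}_{s+\theta}[\bx^{ki}_{s+\theta,u+\theta}]$. By \eqref{dy}, $\der\hat y_{su}=w+A+\co(\tau^\al)$, with $w=\co(\tau^\ga)$ and $A=\co(\tau^{2\ga})$.

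{\it (iii)} If $m=2$, then $\al\le2\ga$, so step {\it (ii)} gives $P=\co(\tau^\al)$. Hence $\der z=\co(\tau^\ga)$, and \eqref{dz} gives $\der\zeta=\co(\tau^{\al-\ga})$. Since $\al+\ga=\nu\ga$, the claim follows from \eqref{dR}.

{\it (iv)} If $m=3$, then $2\ga<\al\le3\ga$, and step {\it (ii)} gives
$$
P^j_{su}=D\si_j(\hat y_s)[A]+\tfrac12D^2\si_j(\hat y_s)[w,w]+\co(\tau^\al).
$$
In particular $P=\co(\tau^{2\ga})$, so that $\der\hat z^i_{su}(\theta)=\zeta^{ki}_{s+\theta}[\der\hat x^k_{s+\theta,u+\theta}]+\co(\tau^{2\ga})$. By \eqref{dz},
$$
\der\zeta^{ij}_{su}[f]=D^2\si_j(\hat y_s)[w,\hat z^i_sf]+D\si_j(\hat y_s)\big[\theta\mapsto\zeta^{ki}_{s+\theta}[\der\hat x^k_{s+\theta,u+\theta}]f(\theta)\big]+\co(\tau^{\al-\ga})\|f\|.
$$
Insert both expansions into \eqref{dR}. The four explicit terms add up to $Q_{sut}$, and each is $\la\,\co(\tau^{3\ga})$. The errors are $\la\,\co(\tau^{\nu\ga})$.
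\end{proof}

\section{Solution to the functional delay equation}\label{s4}

Set $S_{I,N}(y)=\sum_{J\in\pi_N(I)}Q_J(y)$. Termwise estimates give a bound of order $N\ell^{3\ga}$, which is not summable when $\ga<\frac13$. We assume a small gain. For $m=2$ the assumption is empty.

\begin{hypothesis}\label{h2}
For all $h\in\D$, $(y,v)\in\cp_h$, all dyadic $I$ and all $N$, with $\ell=|I|/N$,
$$
|S_{I,N}(y)|+|DS_{I,N}(y)[v]|\le K\ell^{3\ga}N(Nh)^{-\ka}.
$$
\end{hypothesis}

\begin{theorem}\label{det}
Let the data $(\xi,b,\si,x,\bx)$ satisfy Hypotheses \ref{h1} and \ref{h2}.
\begin{enumerate}
\item There is at most one solution $y$, and it satisfies $\|y\|_\ga\le cK^{1/\ga}$.
\item Let $y^{(q)}$ be solutions for data $(\xi,b^{(q)},\si^{(q)},x^{(q)},\bx^{(q)})$ which satisfy both hypotheses with a common constant, with $\si^{(q)}$ bounded in $C_b^\nu$. Suppose that $(x^{(q)},\bx^{(q)})\to(x,\bx)$ uniformly and $(b^{(q)},\si^{(q)})\to(b,\si)$ pointwise. Then the solution $y$ exists, and $y^{(q)}\to y$ uniformly.
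\end{enumerate}
\end{theorem}

\begin{proof}
{\it 1) A priori bound.} Let $y$ be a solution. Suppose that $\la=Kh^\ga\le\la_0$ and
\begin{equation}\label{boot}
\|R\|_{\al,h}\le\tfrac12.
\end{equation}
Then $y\in\ck_h$. If $m=3$ and $|I|\le h$, we have
\begin{equation}\label{scale}
K\ell^{3\ga}N(Nh)^{-\ka}=Kh^{3\ga-\ka}(|I|/h)^{3\ga}N^{1-\nu\ga}\le\la(|I|/h)^\al N^{1-\nu\ga}.
\end{equation}
By Proposition \ref{expand}, the sum of the terms $\der R_J-Q_J$ obeys the same bound up to a factor $c$, for both values of $m$. So Lemma \ref{sew} applies with $A=c\la$ and $\iota=\nu\ga-1$, and gives
\begin{equation}\label{tail}
\|R\|_{\al,h}\le c\la,\qquad\Big|\sum_{J\in\pi_N(I)}R_J\Big|\le cN^{1-\nu\ga}\quad\text{for }|I|\le h.
\end{equation}
By \eqref{R}, $|\der y_{st}|\le c\la$ for $t-s\le h$, hence also for $t-s\le2h$. Using \eqref{R} again, $|R_{st}|\le c\la$ for $t-s\le2h$. Together with \eqref{tail}, this gives $\|R\|_{\al,2h}\le c\la$. After decreasing $\la_0$, we obtain \eqref{boot} at scale $2h$.

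Since $R\in\cac_2^\al$, inequality \eqref{boot} holds for all small $h$. By induction, \eqref{boot} and \eqref{tail} hold for the largest $h\in\D$ with $Kh^\ga\le\la_0$. We keep this $h$, and note that $\|y\|_\ga\le c/h\le cK^{1/\ga}$.

{\it 2) Uniqueness.} Let $y,\tilde y$ be two solutions which agree up to a multiple $t_0<1$ of $h$, and take $t_1=t_0+h$ in the definition of $\fd$. Suppose $\fd>0$. The paths stopped at $t_1$ lie in $\ck_h$. By Proposition \ref{expand}, their difference equals $c\,\fd\,v$ for some $v\in\ck_h$ with $\|v\|_\infty\le1$. For $I\subset[0,t_1]$, the sum $S_{I,N}$ depends only on the stopped path. As $\ck_h$ is convex, Hypothesis \ref{h2} and \eqref{scale} give, for $|I|\le h$,
$$
|S_{I,N}(y)-S_{I,N}(\tilde y)|\le c\la\fd\,(|I|/h)^\al N^{1-\nu\ga}.
$$
Proposition \ref{expand} and Lemma \ref{sew} now yield $\|R-\tilde R\|_{\al,h}\le c\la\fd$ on $[0,t_1]$. Furthermore, for $t\in[t_0,t_1]$,
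$$
y_t-\tilde y_t=R_{t_0t}-\tilde R_{t_0t}+\int_{t_0}^t\big(b(u,y)-b(u,\tilde y)\big)\,du.
$$
Hence $\fd\le c\la\fd$, a contradiction if $\la_0$ is small. So the solutions agree up to $t_1$, and by induction everywhere.

{\it 3) Stability.} By step {\it 1)}, the sequence $y^{(q)}$ is relatively compact for the supremum norm. Let $y$ be the limit of a subsequence. Since $D^2\si^{(q)}$ is uniformly bounded, difference quotients approximate $D\si^{(q)}$ uniformly in $q$. Therefore, whenever $f_q\to f$ and $f'_q\to f'$ in $E^n$,
$$
\si^{(q)}(f_q)\to\si(f),\qquad D\si^{(q)}(f_q)[f_q']\to D\si(f)[f'].
$$
Along the subsequence, we thus have $z^{(q)}\to z$ uniformly and $R^{(q)}\to R$ pointwise. The bounds \eqref{tail} hold at a common scale $h$ and pass to the limit. So $y$ is a solution, and by uniqueness the whole sequence converges.
\end{proof}

\section{Application to the fractional Brownian motion}\label{s5}

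\subsection{Definition and Gaussian estimates}
Let $B=(B_t)_{t\in\R}$ have independent centred Gaussian components, with $B_0=0$ and $\E|\der B^i_{st}|^2=|t-s|^{2H}$, where $H\le\frac12$. We put $B^0=B$ and
$$
x^\ep_t=B^\ep_{t^+}-B^\ep_0.
$$
For $\beta<H$, the norm $\|x^\ep\|_\beta$ is bounded by the $\beta$-H\"older seminorm $\|B\|_\beta$ of $B$ on $[-1,1]$, which has all moments. The function $g_\ep$ is the convolution of $g_0$ with an even probability density supported in $[-\ep,\ep]$ and bounded by $c/\ep$. Considering $|t|\le2\ep$ and $|t|>2\ep$ separately, we get the first of the relations
\begin{equation}\label{g}
|g_\ep(t)|\le c(|t|\vee\ep)^{2H-1},\qquad\E[\der B^{\ep,i}_{st}\,\dot B^{\ep,i}_v]=g_\ep(v-s)-g_\ep(v-t).
\end{equation}
The second follows by differentiating the covariance. Here and from now on, indices are no longer summed implicitly. With $\cf$ the Fourier transform, the spectral representation of fBm reads
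\begin{equation}\label{spec}
\E\Big|\int f\,dB^{\ep,i}\Big|^2=c_H\int|\cf f(w)|^2|\cf\varrho(\ep w)|^2|w|^{1-2H}dw.
\end{equation}
We also recall that, for $0<a<\frac12$,
\begin{equation}\label{gag}
\int|\cf f(w)|^2|w|^{1-2a}dw=c_a\iint|f(u)-f(v)|^2|u-v|^{2a-2}\,du\,dv.
\end{equation}

We use three classical facts. A polynomial of degree $q$ is an element of the sum of the Wiener chaoses of order at most $q$.
\begin{itemize}
\item[(P)] \emph{Poincar\'e inequality and hypercontractivity} \cite{NP}. If $Z(x)$ is a polynomial of degree at most $3$ in a centred Gaussian process $x$, and $\bar x$ is an independent copy of $x$, then $\|Z-\E Z\|_{L^p}\le c_p\|DZ(x)[\bar x]\|_{L^2}$.
\item[(D)] \emph{Dudley's bound} \cite{Du}, with the equivalence of Gaussian moments. For a finite centred Gaussian family containing $0$, with covering numbers $N(e)$ in $L^2$, we have $\|\max|Z|\|_{L^p}\le c_p\int_0^\infty\sqrt{\log N(e)}\,de$.
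\item[(CW)] \emph{Carbery--Wright inequality} \cite{CW}. A nonzero polynomial $Z$ of degree at most $6$ satisfies $\mathbb P(|Z|\le a\|Z\|_{L^2})\le ca^{1/6}$ for all $a>0$.
\end{itemize}

Given a scale $\ell\in(0,1]$, we write $Z\preceq a$ if $\|Z\|_{L^p}\le c_{p,\iota}\,a\,\ell^{-\iota}$ for all $p<\infty$ and $\iota>0$, uniformly in $\ell$, $\ep$ and all other parameters. This relation is stable under products, sums and integrals. It also has the following property, in which $C$ is a fixed constant.
\begin{itemize}
\item[(M)] If $Z_t\preceq a$ for each $t$, then $\sup_t|Z_t|\preceq a$ in each of two cases. In the first, $t$ takes at most $C\ell^{-C}$ values. In the second, $a\ge\ell^C$, the index $t$ stays in a fixed bounded subset of $\R^3$, and $Z$ is H\"older in $t$ with a fixed exponent and a constant $\preceq\ell^{-C}$.
\end{itemize}
Indeed, the first case follows from $\E\max|Z_t|^p\le\sum\E|Z_t|^p$ with $p$ large. The second reduces to the first by means of a net whose mesh is a large power of $\ell$.

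\begin{lemma}\label{wiener}
Let $H>\frac14$. Consider $N$ non-overlapping intervals $J$ of length at most $\ell$, and deterministic functions $f_J$ on $J$ with $\|f_J\|_\infty+\ell^{1/4}\|f_J\|_{1/4}\le M$. Let $f=\sum f_J\1_J$. Then, for $\frac14<\beta<H$ and $0<\ep'\le\ep$,
$$
\Big\|\int f\,dB^\ep\Big\|_{L^2}\le cMN^{1/2}\ell^H,\qquad\Big\|\int f\,d(B^\ep-B^{\ep'})\Big\|_{L^2}\le cMN^{1/2}\ell^\beta\ep^{H-\beta}.
$$
Here $B^{\ep'}$ may be built with another mollifier. If the $f_J$ are constant, the first bound holds for all $H\le\frac12$.
\end{lemma}

\begin{proof}
We have $|\cf\varrho|\le1$ and $|\cf\varrho(\ep w)-1|\le c|\ep w|^{H-\beta}$. By the spectral representation, it suffices to bound $\int|\cf f|^2|w|^{1-2a}dw$ by $cM^2N\ell^{2a}$ for $a\in\{\beta,H\}$. For $a=\frac12$ this is Plancherel's identity. Otherwise we use \eqref{gag}. The pairs $u,v$ lying in the same $J$ contribute nothing if $f_J$ is constant. In general they contribute at most
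$$
M^2\ell^{-1/2}\iint_{J^2}|u-v|^{2a-3/2}\,du\,dv\le cM^2\ell^{2a},
$$
because $a>\frac14$. The other pairs contribute at most $8M^2\sum_J\int_J\int_{J^c}|u-v|^{2a-2}\,du\,dv\le cM^2N\ell^{2a}$.
\end{proof}

\subsection{The renormalised delayed L\'evy area}
For the rest of this section, $\frac14<H\le\frac12$. With $\Delta_{st}(\theta)=(t+\theta)^+-(s+\theta)^+$, we define for $\ep>0$
$$
\bx^{\ep,ij}_{st}(\theta)=\int_s^t\der x^{\ep,i}_{s+\theta,v+\theta}\,dx^{\ep,j}_v+\1_{i=j}\,g_\ep(|\theta|)\Delta_{st}(\theta).
$$
Relation \eqref{chen} holds because $\der\Delta=0$. By \eqref{g}, the added term cancels the singular part of the mean:
\begin{equation}\label{mean}
\E\,\bx^{\ep,ij}_{st}(\theta)=\1_{i=j}\int_{|\theta|}^{|\theta|+\Delta_{st}(\theta)}g_\ep(w)\,dw.
\end{equation}

\begin{proposition}\label{area}
There is $\iota>0$ such that:
\begin{enumerate}
\item the $\iota$-H\"older norm of $(s,t,\theta)\mapsto\bx^\ep_{st}(\theta)$ is bounded in every $L^p$, uniformly in $\ep$;
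\item $\sup_{t-s\le\ell}\|\bx^\ep_{st}\|\preceq\ell^{2H}$;
\item there is a continuous field $\bx^0$, which does not depend on $\varrho$, such that $\|x^\ep-x^0\|_\infty+\|\bx^\ep-\bx^0\|_\infty$ has $L^p$ norm at most $c_p\ep^{2\iota}$ for every $p$.
\end{enumerate}
In particular, $(x^0,\bx^0)$ satisfies \eqref{chen}.
\end{proposition}

\begin{proof}
The functions $V_\ep$ are uniformly $2H$-H\"older, and $|V_\ep(t)-|t|^{2H}|\le2\ep^{2H}$. So the mean \eqref{mean} is bounded by $c(t-s)^{2H}$, is uniformly $2H$-H\"older in $\theta$, and converges uniformly at rate $\ep^{2H}$.

The random part of $\bx^{\ep,ij}_{st}(\theta)$ is a bilinear expression $\mathcal A(B,B)$. Its derivative in the direction of an independent copy $\bar B$ is $\mathcal A(B,\bar B)+\mathcal A(\bar B,B)$, and these two terms have the same law. By (P), the $L^p$ norm of the centred area is thus bounded by $c_p$ times the $L^2$ norm of
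$$
\int_s^t\der x^{\ep,i}_{s+\theta,v+\theta}\,d\bar B^{\ep,j}_v.
$$
The same holds for differences in $\theta$ or in $\ep$. We apply Lemma \ref{wiener} conditionally on $B$, with $N=1$. This gives $\bx^\ep_{st}(\theta)\preceq\ell^{2H}$ for $t-s\le\ell$. By interpolation, for $\frac14<\beta<H$ and $\ep'\le\ep$,
$$
\|x^\ep_{\cdot+\theta}-x^\ep_{\cdot+\theta'}\|_{1/4}\le c\|B\|_\beta|\theta-\theta'|^{\beta-1/4},\qquad\|x^\ep-x^{\ep'}\|_{1/4}\le c\|B\|_\beta\,\ep^{\beta-1/4}.
$$
So the lemma, with $\ell=1$, also gives $a>0$ such that for all $p$
$$
\|\bx^\ep_{st}(\theta)-\bx^\ep_{st}(\theta')\|_{L^p}\le c_p|\theta-\theta'|^a,\qquad\|\bx^\ep_{st}(\theta)-\bx^{\ep'}_{st}(\theta)\|_{L^p}\le c_p\ep^a.
$$
Increments in $s$ and $t$ satisfy similar bounds by \eqref{chen}. Kolmogorov's criterion yields (1), and (M) then yields (2). Finally, (M) at scale $\ell=\ep$ gives $\|\bx^\ep-\bx^{\ep'}\|_\infty\preceq\ep^a$, even for two different mollifiers. This proves (3).
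\end{proof}

For $s\ge|\theta|>0$, the limit of the uncorrected integrals is $\bx^0_{st}(\theta)-H|\theta|^{2H-1}(t-s)\,{\rm Id}$. Its mean is the trace term found in \cite{NNT}.

\subsection{Cancellation of the cubic terms}
Fix exponents as in \eqref{exp} with $\ga<H$, and with $\ga>\frac13$ if $H>\frac13$. Thus $m=3$ exactly when $H\le\frac13$, and in that case $\ka<\frac13$. The following estimate is the core of the article.

\begin{proposition}\label{cancel}
Let $\frac14<H\le\frac13$ and $\si\in C_b^\nu$. For the driver $(x^\ep,\bx^\ep)$ with $\ep>0$, and $\ell=|I|/N$,
$$
\sup_{(y,v)\in\cp_h}\big(|S_{I,N}(y)|+|DS_{I,N}(y)[v]|\big)\preceq\ell^{3H}N(Nh)^{-\ka}.
$$
\end{proposition}

\begin{proof}
We fix $k,i,j$ and drop $\ep$ from the notation. By Proposition \ref{area},
\begin{equation}\label{triv}
\max_J\,(\|F_J\|+\|G_J\|)\preceq\ell^{3H}.
\end{equation}
This settles all the cases $Nh\le1$ at once, so we assume $Nh>1$. A \emph{block} is a dyadic interval $I'\subset I$ of length $q\ell\ge\ell$. There are at most $2/\ell$ blocks.

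\medskip\noindent{\it (i) The terms containing $G$.}
Fix $\theta,\theta'$ and a block. The sum $\sum_{J\subset I'}G_J(\theta,\theta')$ is an odd polynomial in $x$, so it is centred. By Fubini's theorem,
$$
D\bx^{ij}_{st}(\theta)[\bar x]=\int_s^t\der x^i_{s+\theta,w+\theta}\,d\bar x^j_w+\int_{s+\theta}^{t+\theta}\der x^j_{w-\theta,t}\,d\bar x^i_w.
$$
Hence the derivative of the sum consists of six integrals with respect to $\bar x$. Conditionally on $x$, each is of the form considered in Lemma \ref{wiener}, with at most $q$ intervals and $M\preceq\ell^{2H}$. By (P), the sum is $\preceq q^{1/2}\ell^{3H}$. By Proposition \ref{area}(1) and (M),
$$
\max_{I'}\,q^{-1/2}\Big\|\sum_{J\subset I'}G_J\Big\|\preceq\ell^{3H}.
$$
Lemmas \ref{young} and \ref{coef} now give the required bound for the terms involving $\Psi$.

\medskip\noindent{\it (ii) Decoupling of $F$.}
Set $e_J(x)=\der\hat x^k_{su}$ and $a_{J,w}(x)=\frac12\der\hat x^i_{su}+\der\hat x^i_{u,u+w}$, and define the trilinear map
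$$
T_J(x_1,x_2,x_3)=\int_0^{\ell/2}e_J(x_1)\otimes a_{J,w}(x_2)\;\dot x^j_3(u+w)\,dw.
$$
Then $F_J$ is $T_J(x,x,x)$ plus the tensor product of $e_J(x)$ with the deterministic correction in $\bx^{ij}_{ut}$. Let $\bar x$ be an independent copy of $x$, and $\bar\E$ the expectation with respect to it. Following the usual decoupling argument for Gaussian chaos \cite{PG}, put
$$
F'_J=\bar\E\big[T_J(x+\bar x,x+\bar x,x-\bar x)-T_J(\bar x,\bar x,x)\big].
$$
Terms of odd degree in $\bar x$ have mean zero, so
$$
F'_J=T_J(x,x,x)-\bar\E\,T_J(x,\bar x,\bar x)-\bar\E\,T_J(\bar x,x,\bar x).
$$
By \eqref{g} and \eqref{mean}, it follows that
$$
F''_J:=F_J-F_J'=\1_{i=j}\,e_J(x)\otimes\phi_s+\1_{k=j}\int_0^{\ell/2}\psi_{s,w}\otimes a_{J,w}(x)\,dw,
$$
where $\psi_{s,w},\phi_s\in E$ are the deterministic functions
\begin{align*}
\psi_{s,w}(\theta)&=g\big(w+\ell/2+(s\wedge|\theta|)\big)-g\big(w+(u\wedge|\theta|)\big),\\
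\phi_s(\theta)&=\frac12\int_0^{\ell/2}\psi_{s,w}(\theta)\,dw+\int_0^{\Delta_{ut}(\theta)}g(|\theta|+w)\,dw.
\end{align*}

\medskip\noindent{\it (iii) The linear part $F''$.}
For $s\ge|\theta|$, the last two expressions do not depend on $s$. Call their values $\psi_{\infty,w}(\theta)$ and $\phi_\infty(\theta)$. For $|\theta|>s$, all the arguments of $g$ are at least $s+w$. Thus \eqref{g} gives
\begin{align*}
\|\psi_{\infty,w}\|&\le cw^{2H-1},&\|\psi_{s,w}-\psi_{\infty,w}\|&\le c(s+w)^{2H-1},\\
\|\phi_\infty\|&\le c\ell^{2H},&\|\phi_s-\phi_\infty\|&\le c\int_Jw^{2H-1}dw.
\end{align*}
Replacing $\psi_{s,w},\phi_s$ by $\psi_{\infty,w},\phi_\infty$ therefore changes $\sum_{J\subset I'}F''_J$ by a term of norm $\preceq\ell^H(q\ell)^{2H}$. After this replacement, the deterministic factors come out of the sum. By Lemma \ref{wiener} and (M),
$$
\Big\|\sum_{J\subset I'}e_J(x)\Big\|+\Big\|\sum_{J\subset I'}a_{J,w}(x)\Big\|\preceq q^{1/2}\ell^H.
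$$
Since $2H\le\frac23$, we obtain $\max_{I'}q^{-2/3}\|\sum_{J\subset I'}F''_J\|\preceq\ell^{3H}$. By Lemma \ref{young},
\begin{equation}\label{lin}
\sup_L\Big|\sum_JL_s[F''_J]\Big|\preceq\ell^{3H}N(Nh)^{-\ka},
\end{equation}
where the supremum runs over all $L$ satisfying \eqref{weights}.

\medskip\noindent{\it (iv) Chaining.}
Let $\mathcal L$ be the deterministic set of all maps $s\mapsto\Phi_s(y)$ and $s\mapsto D\Phi_s(y)[v]$ with $(y,v)\in\cp_h$, equipped with the norm $\|L\|=\sup_s\|L_s\|$. By Lemmas \ref{entropy} and \ref{coef}, it is bounded, and its covering numbers satisfy $\log N(e)\le ch^{-1}e^{-1/\ka}$. Put $e_0=(Nh)^{-\ka}$, and let $\mathcal L_0$ be a maximal $e_0$-separated subset of $\mathcal L$. By \eqref{triv}, replacing $L\in\mathcal L$ by a nearest element of $\mathcal L_0$ changes $\sum_JL_s[F_J]$ by at most $e_0\sum_J\|F_J\|\preceq e_0N\ell^{3H}$. In view of \eqref{lin}, it remains to show that
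$$
\max_{L\in\mathcal L_0}\Big|\sum_JL_s[F'_J]\Big|\preceq e_0N\ell^{3H}.
$$
The processes $x+\bar x$ and $x-\bar x$ are independent, and each has the law of $\sqrt2\,x$. By Jensen's inequality, it thus suffices to prove the same bound for
$$
Z(L)=\sum_JL_s[T_J(x,x,\bar x)].
$$
Conditionally on $x$, this is a centred Gaussian family, linear in $L$. By Lemma \ref{wiener}, the conditional $L^2$ norm of $Z(L)$ is at most $\varsigma\|L\|$, where $\varsigma=c\|x\|_\beta^2\,\ell^{2\beta+H}N^{1/2}$ and $\beta\in(\frac14,H)$ is arbitrary. Since $\ka<\frac12$, (D) bounds the conditional $L^p$ norm of $\max_{\mathcal L_0}|Z|$ by
$$
c_p\,\varsigma\int_0^ch^{-1/2}(e\vee e_0)^{-1/(2\ka)}\,de\le c_p\,\varsigma\,h^{-1/2}e_0^{1-1/(2\ka)}=c_p\,\varsigma\,e_0N^{1/2}.
$$
Taking $\beta$ close to $H$ completes the proof.
\end{proof}

\begin{corollary}\label{K}
For $\ep\in[0,1]$, let $K_\ep$ be the smallest constant which bounds $\|x^\ep\|_\ga$ and $\|\bx^\ep\|_{2\ga}$ and for which Hypothesis \ref{h2} holds. For every $p$, the variables $K_\ep$ and $\sup_{\ep\in\D}K_\ep$ are bounded in $L^p$ by a constant which depends on $\si$ only through a bound for its norm.
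\end{corollary}

\begin{proof}
For $\ell\in\D$, let
$$
Y_\ep(\ell)=\sup_{t-s\le\ell}\frac{\|\bx^\ep_{st}\|}{\ell^{2H}}+\sup\frac{|S_{I,N}(y)|+|DS_{I,N}(y)[v]|}{\ell^{3H}N(Nh)^{-\ka}},
$$
where the last supremum runs over $|I|=N\ell$, $h\in\D$ and $(y,v)\in\cp_h$. There are at most $c\ell^{-2}$ pairs $(I,h)$ with $Nh>1$. So Propositions \ref{area} and \ref{cancel}, \eqref{triv} and (M) give $Y_\ep(\ell)\preceq1$ for $\ep>0$. By Proposition \ref{area}(3), the variable
$$
\Theta=1+\|x^0\|_\infty+\|\bx^0\|_\infty+\sum_{\ep\in\D}\ep^{-\iota}\big(\|x^\ep-x^0\|_\infty+\|\bx^\ep-\bx^0\|_\infty\big)
$$
has all moments. If $\ep\in\D$ and $\ep^\iota\le\ell^2$, then $\bx$, $F_J$ and $G_J$ differ from their values at $\ep=0$ by at most $c\Theta^3\ell^2$. Since $(Nh)^{-\ka}\ge\ell^\ka$, this gives $|Y_\ep(\ell)-Y_0(\ell)|\le c\Theta^3$. Only $c\log(2/\ell)$ other values of $\ep\in\D$ remain, so $\sup_{\ep\in\D\cup\{0\}}Y_\ep(\ell)\preceq1$. We conclude with the inequality $K_\ep\le\|B\|_\ga+c\sum_{\ell\in\D}\ell^{H-\ga}Y_\ep(\ell)$.
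\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
{\it 1) The path $X^\ep$ is a solution for the driver $(x^\ep,\bx^\ep)$.} Extend $\zeta_t$ to bounded Borel functions by the Riesz theorem, and put $f_v(\theta)=g_\ep(|\theta|)\1_{v+\theta\ge0}$. Then $c^\si_\ep(v,X^\ep)=\sum_j\zeta^{jj}_v[f_v]$ and $\int_s^tf_v(\theta)\,dv=g_\ep(|\theta|)\Delta_{st}(\theta)$. Hence
$$
R_{st}=\sum_j\int_s^t\big(P^j_{sv}\,\dot x^{\ep,j}_v+\der\zeta^{jj}_{sv}[f_v]\big)\,dv.
$$
The path $X^\ep$ is $\al$-H\"older on $[-r,1]$, and so are $z$ and $\zeta$. Thus $R\in\cac_2^{1+\al}$, which proves the claim.

{\it 2) Existence and uniqueness.} Almost surely, $\sup_{\ep\in\D\cup\{0\}}K_\ep<\infty$, and the drivers converge uniformly along $\D$. This event does not involve $b$ or $\xi$, and if $H>\frac13$ it does not involve $\si$. On it, Theorem \ref{det} gives existence, uniqueness and convergence along $\D$, for all $b$ and all $\al$-H\"older $\xi$. We intersect these events over a sequence of exponents \eqref{exp} with $\ga\to H$ and $\nu\to1/H$, so that $\al\to1-H$. This proves (1), and shows that $X$ is measurable.

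{\it 3) Convergence.} Let $\ep_q\ge0$ tend to $0$. Let $\si^{(q)}\to\si$ and $b^{(q)}\to b$ pointwise, with bounded norms. Denote by $X^{(q)}$ the solution for these coefficients and the driver $(x^{\ep_q},\bx^{\ep_q})$, and by $K^{(q)}$ the corresponding constant from Corollary \ref{K}. Every subsequence has a further subsequence along which the drivers converge almost surely. Along it, Theorem \ref{det}(2) gives, for each $A$,
$$
\1_{K^{(q)}\le A}\,\|X^{(q)}-X\|_\infty\to0\quad\text{almost surely}.
$$
Since $\mathbb P(K^{(q)}>A)\le c/A$, the whole sequence converges in probability. By Theorem \ref{det}(1), $\|X^{(q)}\|_\ga$ is bounded in every $L^p$, and $\ga$ can be taken arbitrarily close to $H$. Interpolation now gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply step {\it 3)} above to $b^{(q)}=b-c^\si_{\ep_q}$. These drifts have bounded norms and converge pointwise to $b-c_0^\si$, because $|g_\ep|\le c|g_0|$ and $g_\ep\to g_0$. For (2), apply Theorem \ref{main}(3) to $\si\circ\Pi_q$, where $\Pi_q$ is piecewise linear interpolation with mesh $r/q$. For (3), apply it to $f\mapsto\vp(f(0),f(-a))$ and use (1).
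\end{proof}

\section{Sharpness}\label{s6}

We now prove Theorem \ref{sharp}. We set $a=r\wedge\frac12$, we take $\xi=0$ in the first three parts, and we use the notation $\preceq$ at scale $\ell=\ep$. By (CW) and Markov's inequality, we have:
\begin{itemize}
\item[$(*)$] If $Z_\ep\ge0$ is a polynomial of degree at most $6$ with $\E Z_\ep\ge c\ep^u$, $c>0$, and if $0\le Y_\ep\preceq\ep^v$ with $u<v$, then $Z_\ep/Y_\ep\to\infty$ in probability.
\end{itemize}

\medskip\noindent{\it 1) The counterterm.}
Take $d=1$, $n=2$ and
$$
\si(f)=\Big(1,\ \int_{-r}^0\arctan(f^1(\theta))\,|\theta|^{-2H}d\theta\Big).
$$
The first component of the solution is $x^\ep$. Removing the counterterm subtracts from the second component, at time $1$, the quantity
$$
\int_0^1\int_0^{t\wedge r}\frac{g_\ep(w)\,w^{-2H}}{1+(x^\ep_{t-w})^2}\,dw\,dt.
$$
The region $w\le2\ep$ gives a bounded contribution by \eqref{g}, while $g_\ep(w)\ge H(2w)^{2H-1}$ for $w>2\ep$. So this quantity tends to $+\infty$ almost surely. As $X^\ep$ converges, the uncorrected solutions diverge.

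\medskip\noindent{\it 2) The case $H\le\frac14$.}
Take $\si(f)=\chi(f(-a))$, where $\chi\in C_b^\infty$ and $\chi(u)=1+u$ on $[-1,1]$. Then $X^\ep=x^\ep$ on $[0,a]$. On the event $\{\sup_{[-1,1]}|B|\le\frac12\}$, which has positive probability,
$$
X^\ep_{2a}=x^\ep_{2a}+Z_\ep+a\,g_\ep(a),\qquad Z_\ep=\int_0^ax^\ep_v\,\dot x^\ep_{v+a}\,dv.
$$
By (CW), it suffices to show that ${\rm Var}\,Z_\ep\to\infty$. Wick's formula gives
$$
{\rm Var}\,Z_\ep=\iint_{[0,a]^2}\Big(\E[x^\ep_vx^\ep_w]\,\E[\dot x^\ep_{v+a}\dot x^\ep_{w+a}]+\E[x^\ep_v\dot x^\ep_{w+a}]\,\E[x^\ep_w\dot x^\ep_{v+a}]\Big)dv\,dw.
$$
By \eqref{g}, the second product is dominated by $c(a^2-(v-w)^2)^{2H-1}$, which is integrable. The integral of the first product is the expectation of the right-hand side of \eqref{spec} with $f=x^\ep\1_{[0,a]}$. By Fatou's lemma and \eqref{gag}, its lower limit is at least a positive multiple of $\iint_{[0,a]^2}|v-w|^{4H-2}dv\,dw=\infty$.

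\medskip\noindent{\it 3) Dependence of the null set on $\si$.}
Let $L$ be a bounded bilinear form on $E$, and let $\chi\in C_b^\infty$ be the identity on an interval containing the ranges of all the $x^{\ep,i}(\omega)$. The system
$$
dX^1=dB^1,\qquad dX^2=dB^2,\qquad dX^3=L[\chi\circ\hat X^1,\chi\circ\hat X^2]\,dB^3
$$
has a coefficient in $C_b^\infty$, and its counterterm vanishes. Thus
$$
X^{\ep,3}_1=L[W_\ep],\qquad W_\ep=\int_0^1\hat x^{\ep,1}_v\otimes\hat x^{\ep,2}_v\,dx^{\ep,3}_v\in E\hat\otimes E.
$$
By the uniform boundedness principle, it suffices to show that $\|W_\ep\|\to\infty$ in probability along $\D$.

Let $N=\lfloor a/\ep\rfloor$ and $U^i_v=\der x^{\ep,i}_{v,v+\ep}$. Define $\Pi:E\to\R^N$ by $(\Pi f)_p=f(\ep-p\ep)-f(-p\ep)$, so that $|\Pi f|\le2\sqrt N\|f\|$. The matrix $A=(\Pi\otimes\Pi)W_\ep$ has entries
$$
A_{pq}=\int_0^1U^1_{v-p\ep}U^2_{v-q\ep}\,dx^{\ep,3}_v.
$$
Testing $W_\ep$ against the form $(f,f')\mapsto\langle\Pi f,A\Pi f'\rangle$ gives
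\begin{equation}\label{W}
\|W_\ep\|\ge\frac{\sum_{p,q}A_{pq}^2}{4N\|A\|_{\rm op}}.
\end{equation}
For a unit vector $e\in\R^N$, Plancherel's identity for discrete convolutions gives
$$
\int_0^1\Big|\sum_pe_pU^i_{v-p\ep}\Big|^2dv\le\int_0^\ep\sup_{|\varpi|=1}\Big|\sum_{q=-1}^{1/\ep-2}\varpi^q\,U^i_{w+q\ep}\Big|^2dw,
$$
where $\varpi$ is complex. By Lemma \ref{wiener} and (M), the right-hand side is $\preceq\ep^{2H}$. Since $\|\dot x^{\ep,3}\|_\infty\preceq\ep^{H-1}$, the Cauchy--Schwarz inequality yields $N\|A\|_{\rm op}\preceq\ep^{3H-2}$.

For the numerator, put $v_0=(p\vee q)\ep\le\frac12$. The integrand of $A_{pq}$ vanishes before $v_0-\ep$, and the integral over $[v_0-\ep,v_0]$ has $L^2$ norm $O(\ep^{3H})$. By scaling and independence, the rest has the law of $\ep^{3H}\int_0^{(1-v_0)/\ep}\Gamma_v\,dv$. Here $\Gamma$ is a product of three independent stationary centred Gaussian processes, whose laws do not depend on $\ep,p,q$. The covariance of $\Gamma$ is bounded and $O(|v|^{6H-6})$, hence integrable. Its integral is a positive multiple of the value at $0$ of the convolution of the three spectral densities. This value is positive, since these densities are positive almost everywhere. Therefore $\E A_{pq}^2\ge c\ep^{6H-1}$ for small $\ep$, and $\E\sum A_{pq}^2\ge c\ep^{6H-3}$, with $c>0$. For $H<\frac13$ we have $6H-3<3H-2$, so \eqref{W} and $(*)$ give the claim.

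\medskip\noindent{\it 4) The initial condition.}
Take $\si$ as in part {\it 2)}. If $\|\xi\|_\infty\le1$, then
$$
X^\ep_a=\xi_0+x^\ep_a+\Lambda_\ep(\xi),\qquad\Lambda_\ep(\xi)=\int_0^a\xi_{v-a}\dot B^\ep_v\,dv.
$$
Test the linear form $\Lambda_\ep$ on $\xi_t=\dot B^\ep_{(t+a)^+}$, whose $C^{\al'}$ norm is $\preceq\ep^{H-1-\al'}$. The result is $\int_0^a|\dot B^\ep_v|^2dv$, whose mean is a positive multiple of $\ep^{2H-2}$. Since $\al'<1-H$, statement $(*)$ shows that the norm of $\Lambda_\ep$ on $C^{\al'}$ tends to infinity in probability. Almost surely, the uniform boundedness principle provides $\xi\in C^{\al'}$ such that $(\Lambda_\ep(\xi))_{\ep\in\D}$ is unbounded, and we may normalise it so that $\|\xi\|_\infty\le1$. \qed

\begin{thebibliography}{99}

\bibitem{An} A. Ananova (2020): {\it Rough differential equations with path-dependent coefficients.} arXiv:2001.10688.

\bibitem{BBR} M. Besal\'u, G. Binotto and C. Rovira (2020): {\it Convergence of delay equations driven by a H\"older continuous function of order $\beta\in(\frac13,\frac12)$.} arXiv:2002.07455.

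\bibitem{BH} B. Boufoussi and S. Hajji (2011): {\it Functional differential equations driven by a fractional Brownian motion.} Comput. Math. Appl. {\bf 62}, 746--754.

\bibitem{BCF} Y. Bruned, I. Chevyrev and P. K. Friz (2017): {\it Examples of renormalized SDEs.} arXiv:1701.01158.

\bibitem{CW} A. Carbery and J. Wright (2001): {\it Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$.} Math. Res. Lett. {\bf 8}, 233--248.

\bibitem{CF} I. Chevyrev and E. Ferrucci (2026): {\it Locality of rough path lifts.} arXiv:2606.21049.

\bibitem{CQ} L. Coutin and Z. Qian (2002): {\it Stochastic analysis, rough path analysis and fractional Brownian motions.} Probab. Theory Related Fields {\bf 122}, 108--140.

\bibitem{Da} A. M. Davie (2008): {\it Differential equations driven by rough paths: an approach via discrete approximation.} Appl. Math. Res. Express, Art. ID abm009.

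\bibitem{PG} V. H. de la Pe\~na and E. Gin\'e (1999): {\it Decoupling: from dependence to independence.} Springer.

\bibitem{Du} R. M. Dudley (1967): {\it The sizes of compact subsets of Hilbert space and continuity of Gaussian processes.} J. Funct. Anal. {\bf 1}, 290--330.

\bibitem{GL} X. Gao and N. Li (2026): {\it Path-dependent rough differential equations in the full step-two range.} arXiv:2610.30931.

\bibitem{Gu} M. Gubinelli (2004): {\it Controlling rough paths.} J. Funct. Anal. {\bf 216}, 86--140.

\bibitem{Ho} B. Hoff (2006): {\it The Brownian frame process as a rough path.} arXiv:math/0602008.

\bibitem{KNP} A. P. Kwossek, A. Neuenkirch and D. J. Pr\"omel (2024): {\it Functional differential equations driven by c\`adl\`ag rough paths.} arXiv:2403.17573.

\bibitem{LeT} J. A. Le\'on and S. Tindel (2012): {\it Malliavin calculus for fractional delay equations.} J. Theoret. Probab. {\bf 25}, 854--889.

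\bibitem{LST} Y. Liu, Z. Selk and S. Tindel (2023): {\it Convergence of trapezoid rule to rough integrals.} Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 59}.

\bibitem{LiT} Y. Liu and S. Tindel (2020): {\it Discrete rough paths and limit theorems.} Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 56}.

\bibitem{Ly} T. Lyons (1998): {\it Differential equations driven by rough signals.} Rev. Mat. Iberoamericana {\bf 14}, 215--310.

\bibitem{Mo} S.-E. A. Mohammed (1984): {\it Stochastic functional differential equations.} Research Notes in Mathematics 99, Pitman.

\bibitem{NNT} A. Neuenkirch, I. Nourdin and S. Tindel (2008): {\it Delay equations driven by rough paths.} Electron. J. Probab. {\bf 13}, 2031--2068.

\bibitem{NP} I. Nourdin and G. Peccati (2012): {\it Normal approximations with Malliavin calculus.} Cambridge University Press.

\bibitem{TT} S. Tindel and I. Torrecilla (2009): {\it Some differential systems driven by a fBm with Hurst parameter greater than 1/4.} arXiv:0901.2010.

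\end{thebibliography}
\end{document}
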